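# Ruin with risky investments and arbitrary gains: exact asymptotics and a criterion for certain ruin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of the ruin probability of a company investing in a geometric Lévy asset, with no assumption on the upward jumps of its business process. The ruin probability is always regularly varying with index $-\beta$, where $\beta$ is the Cramér root, and the slowly varying factor is explicit. The pure power law holds if and only if the upward jumps have a logarithmic moment. For the annuity model with a geometric Brownian asset we solve the problem for every drift, positive volatility and jump law. We give a necessary and sufficient condition for certain ruin, and a formula for the ruin probability when the condition fails.

## 1. Introduction

### 1.1 The model

Let $V$ (the log-price) and $P$ (the business process) be independent Lévy processes, where $P$ is not a subordinator. The reserve with initial capital $u>0$ is
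$$X_t^u=e^{V_t}(u-Y_t),\qquad Y_t=-\int_{(0,t]}e^{-V_{s-}}\,dP_s .$$
The ruin probability is $\Psi(u)=\mathbb P(X_t^u\le0\text{ for some }t)$. Let $\Pi$ be the Lévy measure of $P$, and put
$$\bar\Pi(y)=\Pi((y,\infty)),\qquad H(s)=\log\mathbb E e^{-sV_1}.$$

The annuity model of Kabanov and Pergamenshchikov [1] is
$$V_t=\kappa t+\sigma W_t,\qquad P_t=-ct+\sum_{T_i\le t}\xi_i. \tag{1}$$
Here $\sigma,c>0$ and $\kappa=a-\sigma^2/2$. The $T_i$ are Poisson times of rate $\alpha$, and the gains $\xi_i>0$ are i.i.d. In this model $\bar\Pi(y)=\alpha\mathbb P(\xi>y)$ and $H(s)=\frac12\sigma^2s(s-\beta)$, where $\beta=2\kappa/\sigma^2$.

### 1.2 Best previous results

The main theorem of [1] concerns (1) with exponential gains. It states that $\Psi(u)\sim Ku^{-\beta}$ with $K>0$ if $\beta>0$, and that $\Psi\equiv1$ if $\beta\le0$. The power law has since been proved in the following cases.

- The log-price $V$ is a non-arithmetic Lévy process, $H$ has a root $\beta>0$ interior to its domain, $P$ has no downward jumps, and $\int_1^\infty y^\beta\,\Pi(dy)<\infty$ (Kabanov and Pergamenshchikov [2]).
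- The model is (1) and $\mathbb E\xi<\infty$ (Promyslov [3]). Antipov and Kabanov [4] extended this to a class of business processes with infinite jump activity and finite mean.

For arbitrary gains in (1), the upper bound $\Psi(u)=O(u^{-\beta})$ is known [1, 5]. Promyslov [5, §5] records the matching lower bound for $\mathbb E\xi^\beta=\infty$ as an open question.

Certain ruin for $\beta\le0$ is proved in [1, 2] under a moment of positive order. Smoothness of $\Psi$ for arbitrary gains is proved in [8]. For renewal arrivals, two-sided power bounds are known in the annuity case [6]. Exact asymptotics are known in the non-life case [7], where the annuity and mixed cases are left for future work.

### 1.3 New results

A law is *non-arithmetic* if it is not concentrated on $d\mathbb Z$ for any $d>0$. The letter $K$ denotes constants in $(0,\infty)$.

**Theorem 1 (Lévy prices).** Suppose that $V_t$ is non-arithmetic for some $t>0$, and that for some $0<\beta<p$,
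$$H(\beta)=0,\qquad H(p)<\infty,\qquad \int_{y<-1}|y|^p\,\Pi(dy)<\infty .$$
Nothing is assumed about the upward jumps. Let $\gamma$ be the inverse of $H$ on $[\beta,p]$, and fix $u_0\ge1$ with $\bar\Pi(u_0)<H(p)$. Then, as $u\to\infty$,
$$\Psi(u)\sim K\,\Omega(u),\qquad \Omega(u):=\exp\Big(-\int_{u_0}^u\gamma\big(\bar\Pi(y)\big)\frac{dy}y\Big). \tag{2}$$
In particular, $\Psi$ is regularly varying with index $-\beta$, and $\lim u^\beta\Psi(u)$ exists and is finite. This limit is positive if and only if $\int_1^\infty\log y\,\Pi(dy)<\infty$.

This answers the question in [5]: in (1), the matching lower bound holds exactly when $\mathbb E\log^+\xi<\infty$. Theorem 1 contains the exact annuity asymptotics of [1–4]. Corollary 4 below gives its analogue for renewal arrivals.

For the second theorem, let $V_t=\kappa t+\sigma W_t$ with $\sigma>0$ and any $\kappa\in\mathbb R$, and let $P$ have no downward jumps. Put
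$$\beta=2\kappa/\sigma^2,\qquad \beta^+=\max(\beta,0),\qquad\psi(\theta)=\log\mathbb Ee^{-\theta P_1},\qquad D=\theta\frac d{d\theta}.$$
In (1), $\psi(\theta)=c\theta-\alpha(1-\mathbb Ee^{-\theta\xi})$. Define $\Omega$ as in (2), with $u_0=1$ and
$$\gamma(q)=\frac{\kappa+\sqrt{\kappa^2+2\sigma^2q}}{\sigma^2}.$$

**Theorem 2 (Brownian prices, all parameters).** Up to a positive factor, the equation
$$\tfrac12\sigma^2D^2g-\kappa Dg+\psi g=0\quad\text{on }(0,\infty) \tag{3}$$
has exactly one solution that is positive near $0$ and is $O(\theta^{\beta^+})$ as $\theta\downarrow0$. For this solution put $I=\int_0^1|g(\theta)|\,d\theta/\theta$.

**(a)** $\Psi\equiv1$ if and only if $I=\infty$. If $I<\infty$, then
$$\Psi(u)=\frac{h(u)}{h(0+)},\qquad h(u)=\int_0^\infty e^{-\theta u}g(\theta)\frac{d\theta}\theta,\qquad 0<h(0+)<\infty .$$
In this case $\Psi$ is real analytic and strictly decreasing, and
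$$\Psi(u)\sim\frac{\Gamma(1+\beta^+)}{h(0+)}\int_0^{1/u}g(\theta)\frac{d\theta}\theta,\qquad u\to\infty. \tag{4}$$

**(b)** If $\beta>0$, then $I<\infty$. If also $\int_1^\infty\log y\,\Pi(dy)<\infty$, one can normalize $g$ so that $g(\theta)\sim\theta^\beta$ at $0$. Then $u^\beta\Psi(u)\to\Gamma(\beta)/h(0+)$.

**(c)** If $\beta<0$, then $\Psi\equiv1$ if and only if $\int_1^\infty\Omega(y)\,dy/y=\infty$. Otherwise $\Psi(u)\sim K\int_u^\infty\Omega(y)\,dy/y$.

**(d)** Let $\beta=0$ and $\ell(y)=\bar\Pi(y)\log^2y$. If $\ell(y)\le\sigma^2$ for all large $y$, then $\Psi\equiv1$. If $\liminf_{y\to\infty}\ell(y)>\sigma^2$, then $I<\infty$. If $\ell(y)=\lambda>\sigma^2$ for all large $y$, then $\Psi(u)\sim K(\log u)^{1-\nu}$, where $\nu>1$ solves $\nu(\nu+1)=2\lambda/\sigma^2$.

**Example.** In (1), let $\bar\Pi(y)=\lambda/\log y$ for large $y$. For $\kappa\neq0$ we have $\gamma(q)=\beta^++q/|\kappa|+O(q^2)$, so:

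- if $\beta>0$, then $\Psi(u)\sim Ku^{-\beta}(\log u)^{-\lambda/\kappa}$;
- if $\beta<0$ and $\lambda\le|\kappa|$, then $\Psi\equiv1$;
- if $\beta<0$ and $\lambda>|\kappa|$, then $\Psi(u)\sim K(\log u)^{1-\lambda/|\kappa|}$.

Thus neither half of the theorem of [1] extends unchanged to all gain distributions. Our criterion for certain ruin and our formula for the constant are limited to Brownian prices.

### 1.4 Origins of the methods

The reduction to a stochastic recursion and an approximate renewal equation follows Goldie [9]. Level-dependent Cramér roots and perturbed test functions appear in the work of Denisov, Korshunov and Wachtel on Markov chains [10]. Here we use the fact that our level-dependent root is monotone. This makes all errors integrable without any moment or regularity assumption on the gains.

Writing first-passage functions as Laplace transforms is classical for Ornstein–Uhlenbeck processes (Hadjiev, Novikov). For branching processes it has been combined with Riccati and second-order equations [11, 12]. In our case the solution oscillates and may grow at infinity, so the boundary value $h(0+)$ needs a separate argument. Parts (c) and (d) are related to the recurrence criteria for affine recursions in [13–15].

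## 2. A tail theorem with no assumption on the negative part

Let $(M,Q,N,L)$ be a random vector with $M>0$, $N\ge Q^+$ and $L\ge0$. Let $(M_n,Q_n,N_n)$ be i.i.d. copies of $(M,Q,N)$, and put
$$R=\sup_{n\ge1}\Big\{\sum_{k<n}M_1\cdots M_{k-1}Q_k+M_1\cdots M_{n-1}N_n\Big\}.$$

**Theorem 3.** Assume that, for some $0<\beta<p$:

1. $\mathbb EM^\beta=1$, $\mathbb EM^p+\mathbb EN^p<\infty$, and $\log M$ is non-arithmetic;
2. $\mathbb P(R>u)>0$ for every $u$;
3. $\mathbb E\big[(M^\beta+M^p)\,\big|L-\log^+|Q|\big|\big]<\infty$.

Then there is $x_0$ such that, for $x\ge x_0$, the equation $\mathbb E[M^b;L\le x]=1$ has a unique root $b(x)\in[\beta,p]$, and
$$\mathbb P(R>e^x)\sim K\exp\Big(-\int_{x_0}^xb(y)\,dy\Big). \tag{5}$$
Moreover $b(x)\downarrow\beta$. The finite limit $\lim u^\beta\mathbb P(R>u)$ exists, and it is positive if and only if $\mathbb E[M^\beta L]<\infty$.

Assumption 3 is no restriction on $Q$, since one may take $L=\log^+|Q|$.

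**Proof.** The letter $C$ denotes finite deterministic constants.

### Step 1. The exponent

Put $S=\log M$. By strict convexity, $m:=\mathbb E[M^\beta S]>0$ and $\mathbb EM^s<1$ for $0<s<\beta$. Fix $0<\delta<\min(1,\beta)$ with $\beta+3\delta<p$.

The convex functions $\Lambda_x(s)=\mathbb E[M^s;L\le x]$ increase to $\mathbb EM^s$ as $x\to\infty$, and $\Lambda_x'(\beta)\to m$. Hence there is $x_0>0$ such that, for $x\ge x_0$,
$$\Lambda_x(\beta)\le1<\Lambda_x(\beta+\delta),\qquad m/2\le\Lambda_x'\le C\ \text{ on }[\beta,\beta+\delta].$$
So $b(x)$ exists, is unique and lies in $[\beta,\beta+\delta]$. It is nonincreasing and right-continuous in $x$.

Also, $b(x)-\beta$ lies between two positive constant multiples of $1-\Lambda_x(\beta)=\mathbb E[M^\beta;L>x]$. Thus $b\downarrow\beta$, and the last assertion of the theorem will follow from (5).

Let $\tilde b$ be the root corresponding to $\tilde L=\log^+|Q|$. For large $x$,
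$$\tfrac m2|b(x)-\tilde b(x)|\le|\Lambda_x(\tilde b(x))-1|\le\mathbb E\big[(M^\beta+M^p)\,|\mathbf 1_{L\le x}-\mathbf 1_{\tilde L\le x}|\big].$$
The right side is integrable in $x$ by assumption 3. We may therefore assume that $L=\log^+|Q|$.

### Step 2. Basic estimates

Set $b=0$ on $(-\infty,x_0)$. Then $b$ has a finite total variation measure $|db|$. Define
$$w(x)=\exp\Big(-\int_{-\infty}^xb\Big),\qquad G=e^{(\beta+\delta)S^+},\qquad G_0=\max(M^\beta,M^{\beta+\delta}).$$
For all real $x,s$ we have $w(x-s)\le e^{(\beta+\delta)s^+}w(x)$. For $x\ge x_0$ and $s\ge0$ we have $w(x+s)\le e^{-\beta s}w(x)$.

Errors will be measured by the function
$$\rho(x)=\int e^{-\delta|x-y|}\,|db|(dy)+\mathbb E\big[Ge^{-\delta|x-L|}\big].$$
It is positive and integrable on $\mathbb R$, and $e^{-\delta|s|}\le\rho(x+s)/\rho(x)\le e^{\delta|s|}$. In particular, $e^{-\delta x}=O(\rho)$ and $e^{-px}=o(\rho w)$ as $x\to\infty$.

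Let $A_x=\{N\le e^x/2\}$. Since $\mathbb EN^p$ and $\mathbb E[GN^\delta]$ are finite, Markov's inequality gives
$$\mathbb P(A_x^c)=o(\rho w),\qquad \mathbb E[G;A_x^c]=O(\rho). \tag{6}$$
On $A_x$ define the random point
$$x'=\log\frac{e^x-Q}M=x-S+\Delta,\qquad\Delta=\log(1-Qe^{-x})\ge-\log2.$$
Put $\mathcal Tv(x)=\mathbb E[v(x');A_x]$ and $f(x)=\mathbb P(R>e^x)$. The variable $R$ has the law of $\max(N,Q+MR')$, where $R'$ is an independent copy of $R$. Therefore
$$\mathcal Tf(x)\le f(x)\le\mathcal Tf(x)+\mathbb P(A_x^c). \tag{7}$$

We need three estimates for $x\ge x_0$.

First, on $A_x\cap\{L>x\}$ we have $Q=-e^L$, so $x'\ge L-S$. Hence $w(x')\le Gw(L)\le Ge^{-\beta(L-x)}w(x)$, and
$$\mathbb E[w(x');A_x,L>x]\le\rho(x)w(x). \tag{8}$$

Second, on $A_x\cap\{L\le x\}$ we have $|\Delta|\le2e^{L-x}\le2$. Hence $|w(x')-w(x-S)|\le CGe^{L-x}w(x)$, and
$$\mathbb E\big[|w(x')-w(x-S)|;A_x,L\le x\big]\le C\rho(x)w(x). \tag{9}$$

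Third, both $w(x-S)/w(x)$ and $M^{b(x)}$ are at most $G_0$. Their logarithms differ by at most
$$|S|\cdot|db|\big([x-|S|,x+|S|]\big)\le|S|e^{\delta|S|}\rho(x).$$
The choice of $\delta$ ensures that $\mathbb E[G_0|S|e^{\delta|S|}]<\infty$. Thus
$$\mathbb E\Big|\frac{w(x-S)}{w(x)}-M^{b(x)}\Big|\le C\rho(x). \tag{10}$$

Combining (6), (8), (9), (10) and $\Lambda_x(b(x))=1$, we get
$$|\mathcal Tw-w|\le C\rho w\quad\text{on }[x_0,\infty). \tag{11}$$

### Step 3. The ratio $f/w$ is bounded away from $0$ and $\infty$

Let $r(x)=\int_x^\infty\rho$. Then
$$\mathcal T(wr)(x)-w(x)r(x)=r(x)(\mathcal Tw-w)(x)+\mathbb E\big[w(x')(r(x')-r(x));A_x\big].$$
The first term is $o(\rho w)$ by (11). For either sign of $x'-x$, the ratio bound on $\rho$ gives
$$r(x')-r(x)\ge\rho(x)\,\frac{1-e^{\delta(x'-x)}}\delta .$$
The variable $\mathbf 1_{A_x}\frac{w(x')}{w(x)}(1-e^{\delta(x'-x)})$ is at least $-1$, because $\delta<\beta$. As $x\to\infty$ it converges a.s. to $M^\beta-M^{\beta-\delta}$, which has positive mean. By Fatou's lemma there is $c_1>0$ such that
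$$\mathcal T(wr)-wr\ge c_1\rho w\quad\text{for large }x. \tag{12}$$

Define
$$v_-=w+Awr,\qquad v_+=w-Awr+Be^{-px^+}.$$
Choose $A$ so that $Ac_1\ge C+1$, with $C$ from (11). Since $r$ is bounded and tends to $0$, we can then choose $B$ so that $v_+$ has a positive infimum on every half-line $(-\infty,y]$.

The image of the function $e^{-px^+}$ under $\mathcal T$ is at most $2^pe^{-px}\mathbb EM^p=o(\rho w)$. By (6), (11) and (12), there is $x_1$ such that
$$\mathcal Tv_-\ge v_-,\qquad \mathcal Tv_++\mathbb P(A_x^c)\le v_+\qquad\text{on }[x_1,\infty).$$
Since $\mathbb P(S<0)>0$, we may enlarge $x_1$ so that, for some $\eta>0$,
$$\mathbb P(A_x,\ x'\ge x+\eta)\ge\eta\qquad\text{for }x\ge x_1. \tag{13}$$

*Upper bound.* Choose $C_1\ge1$ with $C_1v_+\ge1$ on $(-\infty,x_1]$. Define $f_n$ like $f$, using only the first $n$ terms of the supremum, and let $f_0=0$. As in (7), $f_{n+1}\le\mathcal Tf_n+\mathbb P(A_x^c)$. Induction gives $f_n\le C_1v_+$ on $\mathbb R$. Hence $f\le C_1v_+\le Cw$.

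*Lower bound.* By assumption 2, $f(x_1)>0$. Since $v_-$ is bounded, there is $c_2>0$ such that $d:=c_2v_--f\le0$ on $(-\infty,x_1]$. On $[x_1,\infty)$ we have $d\le\mathcal Td$.

Put $d^*(y)=\sup_{x\ge y}d^+(x)$, so that $d^*(x_1)=\sup_{\mathbb R}d^+$. By (13),
$$d^*(y)\le\eta\,d^*(y+\eta)+(1-\eta)\,d^*(x_1),\qquad y\ge x_1.$$
By induction, $d^*(x_1+n\eta)=d^*(x_1)$ for all $n$. But $d^*(y)\to0$ as $y\to\infty$, because $v_-\to0$. Thus $d\le0$, and $f\ge c_2w$.

We have shown that $z:=f/w$ satisfies $c_2\le z\le C$ on $\mathbb R$.

### Step 4. A renewal equation with integrable error

By (6), (7), (8) and $f\le Cw$,
$$f(x)-\mathbb E[f(x-S);L\le x]=\mathbb E[f(x')-f(x-S);A_x,L\le x]+O(\rho w). \tag{14}$$
We show that the expectation on the right, divided by $w(x)$, is integrable in $x$.

Fix an outcome and an integer $j\ge0$. Put $t=L+j$ and $\varepsilon=2e^{-j}$. For $x\in[t,t+1]$, on $A_x$, we have $|\Delta|\le\varepsilon$. Since $f$ is nonincreasing,
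$$\begin{aligned}\int_t^{t+1}\mathbf 1_{A_x}|f(x')-f(x-S)|\,dx&\le\int_t^{t+1}\big[f(x-S-\varepsilon)-f(x-S+\varepsilon)\big]dx\\&\le2\varepsilon f(t-S-2)\le C\varepsilon G\,w(t+1).\end{aligned}$$
On this interval $w(x)\ge w(t+1)$. Summing over $j$ and using $\mathbb EG<\infty$ proves the claim.

For $x\ge x_0$ put $\zeta_x=M^{b(x)}\mathbf 1_{L\le x}$, so that $\mathbb E\zeta_x=1$. Divide (14) by $w(x)$ and use (10). It follows that
$$x\mapsto\mathbb E\big[\zeta_x\,(z(x)-z(x-S))\big]\quad\text{is integrable on }[x_0,\infty). \tag{15}$$

### Step 5. Convergence

Let $Z_x=\int_{x-S}^xz(y)\,dy$, an oriented integral. Then $|Z_x|\le C|S|$ and $dZ_x=(z(x)-z(x-S))\,dx$. Because $b$ is monotone on $[x_0,\infty)$, the total variation of $x\mapsto\zeta_x$ there is at most $2G_0$.

Integrating by parts, the integral of the function in (15) over $[x_0,t]$ equals
$$\mathbb E[\zeta_tZ_t]-\mathbb E[\zeta_{x_0}Z_{x_0}]-\mathbb E\int_{(x_0,t]}Z_x\,d\zeta_x .$$
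The last term converges as $t\to\infty$, since $\mathbb E[G_0|S|]<\infty$. So $\mathbb E[\zeta_tZ_t]$ converges. By dominated convergence, $\mathbb E[|\zeta_t-M^\beta||S|]\to0$. Hence $\mathbb E[M^\beta Z_t]=(k*z)(t)$ converges, where
$$k(s)=\mathbb E\big[M^\beta(\mathbf 1_{0<s<S}-\mathbf 1_{S<s<0})\big].$$
The kernel $k$ is integrable, with $\int k=m>0$. Since $S$ is non-arithmetic,
$$\int e^{i\lambda s}k(s)\,ds=\frac{\mathbb E[M^\beta e^{i\lambda S}]-1}{i\lambda}\ne0\qquad(\lambda\neq0).$$

Wiener's Tauberian theorem [16, Theorem 9.7] states the following. If $z$ is bounded, $k\in L^1$ has a nowhere vanishing Fourier transform, and $(k*z)(t)\to K\int k$, then $(k_1*z)(t)\to K\int k_1$ for every $k_1\in L^1$.

So, for each $\varepsilon>0$, the averages of $z$ over $[t-\varepsilon,t]$ and over $[t,t+\varepsilon]$ tend to the same number $K$, which does not depend on $\varepsilon$. Monotonicity of $f$ gives $z(x+s)\le e^{ps}z(x)$ for $s\ge0$. Therefore
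$$e^{-p\varepsilon}K\le\liminf z\le\limsup z\le e^{p\varepsilon}K.$$
Thus $z\to K$, and $K\ge c_2>0$. This proves (5). ∎

## 3. Proof of Theorem 1

Rescaling time multiplies $H$ and $\Pi$ by the same factor and leaves (2) unchanged. So we may assume that $V_1$ is non-arithmetic. Take
$$M=e^{-V_1},\qquad Q=Y_1,\qquad N=\sup_{t\le1}Y_t .$$
Using the successive unit time intervals, we get $R=\sup_tY_t$. Hence
$$\mathbb P(R>u)\le\Psi(u)\le\mathbb P(R>u-1). \tag{16}$$
Let $n$ be the number of jumps of $P$ larger than $1$ during $[0,1]$. Let $L$ be the logarithm of the largest of them, with $L=0$ if $n=0$. We check the assumptions of Theorem 3, with a fixed $p'\in(\beta,p)$ in place of $p$.

*Assumption 1.* Doob's inequality for the martingale $e^{-\beta V}$ gives
$$\mathbb E\sup_{s\le t}e^{-pV_s}\le Ce^{tH(p)}. \tag{17}$$
Remove from $P$ its jumps larger than $1$, and let $Y'$ be the resulting version of $Y$. We use the maximal estimate of [2, §4 of the arXiv version]: if $\int_{|y|>1}|y|^p\,\Pi(dy)<\infty$ and $\mathbb E\sup_{t\le1}e^{-pV_t}<\infty$, then $\mathbb E\sup_{t\le1}|Y_t|^p<\infty$. This estimate applies to $Y'$. Since $Y\le Y'$, we get $\mathbb EN^p<\infty$.

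*Assumption 2.* We use a standard fact [17, §24]. An infinitely divisible law is bounded below only if it has no Gaussian part, no negative jumps and finite variation. In that case the left end of its support is its drift.

Conditionally on $V$, the variable $-Y_t$ is infinitely divisible. If $P$ has a Gaussian part, negative jumps or infinite variation, this conditional law has the same property. Then $Y_1$ is unbounded above.

Otherwise $P_t+ct$ is a driftless subordinator for some $c>0$. The conditional support of $Y_t$ then has right end $c\int_0^te^{-V_s}ds$. For some $C$ we have $\mathbb P(V_1<0,\ \sup_{s\le1}V_s\le C)>0$. So for every integer $t$, with positive probability, $V\le C$ on $[0,t]$ and this right end is at least $cte^{-C}$. Thus $R$ is unbounded above.

*Assumption 3.* Write $Q=Y_1'-\Sigma$, where $\Sigma$ is the discounted sum of the $n$ large jumps. Let $V^*=\sup_{t\le1}|V_t|$. If $n\ge1$, then $e^{L-V^*}\le\Sigma\le ne^{L+V^*}$. Hence, in all cases,
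$$\big|L-\log^+|Q|\big|\le V^*+n+\log(1+|Y_1'|).$$
Let $s\in\{\beta,p'\}$. Then $\mathbb E[M^sn]<\infty$ by independence, and $\mathbb E[M^s\log(1+|Y_1'|)]<\infty$ by Hölder's inequality. Under the Esscher measure $M^se^{-H(s)}d\mathbb P$, the process $(V_t)_{t\le1}$ is a Lévy process with small exponential moments of both signs. Hence $\mathbb E[M^sV^*]<\infty$.

*The exponent.* Since $L$ is independent of $M$, for $x\ge0$ we have
$$\mathbb E[M^s;L\le x]=\exp\big(H(s)-\bar\Pi(e^x)\big).$$
Thus $b(x)=\gamma(\bar\Pi(e^x))$, and (2) follows from (5) and (16). The remaining assertions follow from $\gamma(q)-\beta\sim q/H'(\beta)$ as $q\downarrow0$, together with
$$\int_1^\infty\bar\Pi(y)\,\frac{dy}y=\int_1^\infty\log y\,\Pi(dy).\qquad∎$$

**Corollary 4 (renewal arrivals).** Replace $P$ by $P_t=ct+\sum_{T_i\le t}\xi_i$, where $c\in\mathbb R$. Here the $T_i$ are renewal times with generic spacing $T>0$, the $\xi_i$ are i.i.d. and real, and $V$, $(T_i)$, $(\xi_i)$ are independent.

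Assume that $H(\beta)=0$, and that $H(p)$, $\mathbb E(\xi^-)^p$ and $\mathbb Ee^{\varepsilon T}$ are finite, for some $0<\beta<p$ and $\varepsilon>0$. Assume also that $V_T$ is non-arithmetic and that $\Psi(u)>0$ for all $u$. Then
$$\Psi(e^x)\sim K\exp\Big(-\int_{x_0}^xb\Big),\qquad\text{where } b(x)\ge\beta\text{ solves }\ \mathbb Ee^{TH(b(x))}\,\mathbb P(\xi\le e^x)=1.$$
In particular, $\Psi(u)\sim Ku^{-\beta}$ if and only if $\mathbb E\log^+(\xi^+)<\infty$.

**Proof.** Decrease $p$ so that $H(p)<\varepsilon$. Take $M=e^{-V_T}$, $Q=Y_T$, $N=\sup_{t\le T}Y_t$ and $L=\log^+(\xi^+)$. By (17), the variable
$$U=|c|\int_0^Te^{-V_s}ds+M\xi^-$$
has a finite $p$-th moment. We have $N\le U$ and $|Q+M\xi^+|\le U$. Hence $\big|L-\log^+|Q|\big|\le|\log M|+\log(1+U)$. Now apply Theorem 3 with any $p'\in(\beta,p)$, and use (16). ∎

## 4. Proof of Theorem 2

The Lévy–Khintchine formula reads
$$\psi(\theta)=-a_P\theta+\tfrac12\sigma_P^2\theta^2+\int_{(0,1]}(e^{-\theta y}-1+\theta y)\,\Pi(dy)-\phi(\theta),$$
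where
$$\phi(\theta)=\int_{(1,\infty)}(1-e^{-\theta y})\,\Pi(dy).$$
Thus $\psi=-\phi+O(\theta)$ at $0$. The function $\psi$ is convex, and it tends to $\infty$ because $\mathbb P(P_1<0)>0$. So there are $\theta_1\ge1$ and $c_0>0$ such that $\psi$ is increasing and $\psi(\theta)\ge c_0\theta$ on $[\theta_1,\infty)$.

### Step 1. Construction of $g$

Put $q(x)=-2\psi(e^{-x})/\sigma^2$ and $v(x)=e^{\beta^+x}g(e^{-x})$. Equation (3) becomes
$$v''-|\beta|v'=qv. \tag{18}$$
Where $g>0$, the function $r(x)=(Dg/g)(e^{-x})=\beta^+-v'(x)/v(x)$ satisfies
$$r'=r(r-\beta)-q. \tag{19}$$
For existence and uniqueness of $g$ it suffices to find, near $+\infty$, a positive bounded solution of (18) and an unbounded one. Solutions extend to the whole line because the equation is linear.

*Case A: $\int_1^\infty y\,\Pi(dy)<\infty$.* Here $q=O(e^{-x})$. For large $x_0$, the equation
$$v(x)=1+\int_x^\infty\Big(\int_0^{s-x}e^{-|\beta|t}dt\Big)q(s)v(s)\,ds$$
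has a bounded continuous solution on $[x_0,\infty)$, by the contraction principle. It solves (18), with $v\to1$ and $v'\to0$. The second solution $v(x)\int^xe^{|\beta|s}v(s)^{-2}ds$ is unbounded.

*Case B: $\int_1^\infty y\,\Pi(dy)=\infty$.* Here $\psi'(0+)=-\infty$, so $q$ is positive and decreases to $0$ on some $[x_0,\infty)$. Let $r^*(x)$ be the larger root of $t(t-\beta)=q(x)$. It decreases to $\beta^+$.

For integers $n>x_0$, solve (19) backwards from $r_n(n)=\beta^+$. The region $\beta^+\le r\le r^*(x)$ is invariant as $x$ decreases. Indeed, on its lower boundary $r'=-q<0$, and on its upper boundary $r'=0$ while $r^*$ is decreasing. The solutions $r_n$ increase with $n$. Their limit is a solution $r$ of (19) on $[x_0,\infty)$ with
$$\beta^+\le r\le r^*,\qquad r'\le0.$$
Then $v(x)=\exp(-\int_{x_0}^x(r-\beta^+))$ is a positive nonincreasing solution of (18). The solution with value $0$ and slope $1$ at $x_0$ is convex, hence unbounded.

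In both cases $Dg/g\to\beta^+$ at $0$, so $g$ is regularly varying there with index $\beta^+$. The limit $g(0+)\ge0$ exists, and it is $0$ if $\beta>0$. Consequently $Dg(0+)=0$.

By (3), $\psi g=-D(\frac12\sigma^2Dg-\kappa g)$, and $\psi g$ has constant sign near $0$. It follows that
$$\int_0^1(|\psi|+\phi)\,|g|\,\frac{d\theta}\theta<\infty. \tag{20}$$

### Step 2. The Laplace integral has a finite limit at $u=0$

On $[\theta_1,\infty)$ let $E=g^2+\sigma^2(Dg)^2/(2\psi)$. By (3),
$$DE=\Big(\frac{2\kappa}\psi-\frac{\sigma^2D\psi}{2\psi^2}\Big)(Dg)^2\le2|\beta|E.$$
Since $\psi=O(\theta^2)$ at infinity, $g$ and $Dg$ grow at most polynomially. Therefore
$$h_1(u)=\int_0^\infty(e^{-\theta u}-e^{-\theta})\,g(\theta)\frac{d\theta}\theta$$
is well defined and smooth for $u>0$, whether or not $I$ is finite. We claim that $h_1(0+)$ exists and is finite.

For each $k$, the function $D^ke^{-\theta y}$ is bounded uniformly in $\theta$ and $y$, and
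$$|D^k(e^{-\theta y}-1+\theta y)|\le C_k(e^{-\theta y}-1+\theta y).$$
Together with $\psi\ge c_0\theta$, this gives $|D^k\psi|\le C_k\psi$ on $[\theta_1,\infty)$. Hence $|D^k(1/\psi)|\le C_k/\theta$ there.

Let $\mathcal A=\frac12\sigma^2D^2+\kappa D$ and $\mathcal B\varphi=-\mathcal A(\varphi/\psi)$. Take a smooth function $\chi$ equal to $0$ on $(0,2\theta_1]$ and to $1$ on $[3\theta_1,\infty)$. Put $\varphi_u(\theta)=\chi(\theta)e^{-\theta u}$. For $u>0$, equation (3) and repeated integration by parts give
$$\int_0^\infty\varphi_u\,g\,\frac{d\theta}\theta=\int_0^\infty(\mathcal B^n\varphi_u)\,g\,\frac{d\theta}\theta .$$
By induction, $|D^k\mathcal B^n\varphi_u|\le C_{k,n}\theta^{-n}$ uniformly in $u\ge0$. Also, $\mathcal B^n\varphi_u(\theta)$ is continuous in $u\ge0$. For large $n$, dominated convergence shows that the right side has a finite limit as $u\downarrow0$.

The remaining part of $h_1$ is $\int_0^\infty((1-\chi)e^{-\theta u}-e^{-\theta})g\,d\theta/\theta$. It is continuous at $u=0$ by dominated convergence. This proves the claim, and we set $h_1(0)=h_1(0+)$.

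### Step 3. The generator

We have $dX=X_-(a\,dt+\sigma\,dW)+dP$ with $a=\kappa+\sigma^2/2$. The generator of $X$ is
$$\mathcal LF(u)=\tfrac12(\sigma^2u^2+\sigma_P^2)F''(u)+(au+a_P)F'(u)+\int\big[F(u+y)-F(u)-yF'(u)\mathbf 1_{y\le1}\big]\Pi(dy).$$
For $e_u(\theta)=e^{-\theta u}$, direct computation gives $\mathcal Le_u=(\mathcal A+\psi)e_u$. Here $\mathcal L$ acts on $u$ and $\mathcal A$ acts on $\theta$.

By (20),
$$\int_{y>1}|h_1(u+y)-h_1(u)|\,\Pi(dy)\le\int_0^\infty e^{-\theta u}\phi\,|g|\,\frac{d\theta}\theta, \tag{21}$$
and the right side is finite and locally bounded in $u>0$. So we may apply $\mathcal L$ under the integral defining $h_1$. By (3),
$$g\,(\mathcal A+\psi)e_u=D\big[\tfrac12\sigma^2(g\,De_u-e_u\,Dg)+\kappa g\,e_u\big].$$
Integrating against $d\theta/\theta$ and using the boundary values from Step 1, we obtain
$$\mathcal Lh_1=-\kappa\,g(0+)\ge0. \tag{22}$$
If $I<\infty$, then $g(0+)=0$, and so $\mathcal Lh_1=0$.

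### Step 4. Proof of (a)

As $u\to\infty$, $h_1(u)\to-\int_0^\infty e^{-\theta}g\,d\theta/\theta$. This limit is $-\infty$ if $I=\infty$ and is finite otherwise. So $h_1$ is always bounded above on $[0,\infty)$, and it is bounded if $I<\infty$.

For $0\le\varepsilon<u<B$, let $\tau_{\varepsilon,B}$ be the exit time of $X=X^u$ from $(\varepsilon,B)$. The verification of assumption 2 in Section 3 used only $\mathbb P(V_1<0)>0$, so $\Psi(B)>0$. By monotonicity in the initial capital, ruin within some fixed time has probability bounded below over all starting points in $(0,B]$. The Markov property then gives $\tau_{0,B}<\infty$ a.s.

The process $X$ has no downward jumps and is quasi-left-continuous. Hence, almost surely,
$$X_{\tau_{\varepsilon,B}}\to X_{\tau_{0,B}}\in\{0\}\cup[B,\infty)\qquad\text{as }\varepsilon\downarrow0.$$
For $\varepsilon>0$, Itô's formula with (21) and (22) gives $\mathbb Eh_1(X_{t\wedge\tau_{\varepsilon,B}})\ge h_1(u)$, with equality if $I<\infty$. Let $t\to\infty$ and then $\varepsilon\downarrow0$. Fatou's lemma for functions bounded above gives
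$$\mathbb Eh_1(X_{\tau_{0,B}})\ge h_1(u). \tag{23}$$
If $I<\infty$, bounded convergence gives equality in (23). Note also that $\mathbb P(X_{\tau_{0,B}}=0)\uparrow\Psi(u)$ as $B\to\infty$.

If $I=\infty$, then $\sup_{[B,\infty)}h_1\to-\infty$. So (23) forces $\mathbb P(X_{\tau_{0,B}}\ge B)\to0$, and $\Psi(u)=1$.

If $I<\infty$, then $h-h_1$ is constant and $h(\infty)=0$. Letting $B\to\infty$ in the equality (23) gives
$$h(u)=h(0+)\Psi(u).$$
The function $\theta\mapsto\int_0^\theta g(s)\,ds/s$ is increasing near $0$ and regularly varying there with index $\beta^+$. The part of $h(u)$ coming from $\theta$ bounded away from $0$ is exponentially small as $u\to\infty$. Karamata's Abelian theorem [18, Theorem 1.7.1′] therefore gives
$$h(u)\sim\Gamma(1+\beta^+)\int_0^{1/u}g(\theta)\frac{d\theta}\theta.$$
In particular $h(u)>0$ for large $u$, so $h(0+)>0$. This proves the formula for $\Psi$ and (4).

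As a Laplace transform, $\Psi$ is analytic. It is nonincreasing and nonconstant, hence strictly decreasing.

### Step 5. Proof of (b) and (c)

Let $\kappa\ne0$. By (a), both parts follow once we show that
$$g(1/u)\sim K\,\Omega(u),\qquad u\to\infty. \tag{24}$$
On $[0,\infty)$ the function $\gamma$ is Lipschitz with constant $1/|\kappa|$, and $\gamma(0)=\beta^+$. In Case A, both $g(1/u)$ and $\Omega(u)$ are therefore asymptotic to positive multiples of $u^{-\beta^+}$.

In Case B, equation (19) reads $H(r(x))=-\psi(e^{-x})+\frac12\sigma^2r'(x)$. Since $r\ge\beta^+$, we have $r=\gamma(H(r))$. Hence
$$|\kappa|\,\big|r(x)-\gamma(\bar\Pi(e^x))\big|\le|\phi(e^{-x})-\bar\Pi(e^x)|+Ce^{-x}+\tfrac12\sigma^2|r'(x)|.$$
The last term is integrable at infinity, because $r$ is monotone and bounded. For the first term, Fubini's theorem gives
$$\int_0^\infty|\phi(e^{-x})-\bar\Pi(e^x)|\,dx\le\bar\Pi(1)\int_0^\infty|1-e^{-t}-\mathbf 1_{t>1}|\,\frac{dt}t<\infty.$$
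Since $g(e^{-x})$ is a constant multiple of $\exp(-\int_{x_0}^xr)$, relation (24) follows.

### Step 6. Proof of (d)

Let $\beta=0$. In Case A we have $\ell(y)\to0$ and $g(0+)>0$. So $I=\infty$, as claimed.

Consider Case B. If $\mathbf e$ is a standard exponential variable, then
$$\phi(e^{-x})=\mathbb E\,\bar\Pi\big(\max(1,e^{x+\log\mathbf e})\big).$$
Let $\lambda>0$, and let $\nu>0$ solve $\nu(\nu+1)=2\lambda/\sigma^2$. Suppose that $\ell(y)\le\lambda$ for large $y$. Split the expectation according to whether $|\log\mathbf e|\le x/2$; the complementary event has probability $O(e^{-x/2})$. This gives
$$q(x)\le\nu(\nu+1)x^{-2}+O(x^{-3}).$$
So, for a suitable real $d$ and all large $x$, we have $q(x)\le\bar q(x):=\nu(\nu+1)/(x+d)^2$.

The function $\bar r(x)=\nu/(x+d)$ solves $\bar r'=\bar r^2-\bar q$. By (19),
$$(r-\bar r)'=(r+\bar r)(r-\bar r)+\bar q-q.$$
If $r-\bar r$ were positive at some large $x$, it would be nondecreasing from then on. This contradicts $r-\bar r\to0$. Thus $r\le\nu/x+O(x^{-2})$.

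If instead $\ell(y)\ge\lambda$ for large $y$, the same argument with the inequalities reversed gives $r\ge\nu/x+O(x^{-2})$.

The three assertions now follow.

- If $\ell\le\sigma^2$ eventually, take $\nu=1$. Then $g(e^{-x})\ge K/x$ for large $x$, so $I=\infty$.
- If $\ell\ge\lambda>\sigma^2$ eventually, then $\nu>1$ and $g(e^{-x})=O(x^{-\nu})$, so $I<\infty$.
- If $\ell=\lambda>\sigma^2$ eventually, then $r=\nu/x+O(x^{-2})$. Hence $g(e^{-x})\sim Kx^{-\nu}$, and (4) gives $\Psi(u)\sim K(\log u)^{1-\nu}$. ∎

## References

1. Yu. Kabanov, S. Pergamenshchikov, *In the life insurance business risky investments are dangerous*, arXiv:1505.04331.
2. Yu. Kabanov, S. Pergamenshchikov, *Ruin probabilities for a Lévy-driven generalised Ornstein–Uhlenbeck process*, Finance Stoch. 24 (2020); preprint version arXiv:1604.06370.
3. P. Promyslov, *On the integro-differential equation arising in the ruin problem for annuity payment models*, arXiv:2601.01447.
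4. V. Antipov, Yu. Kabanov, *On integral equations in the ruin theory with risky investments*, arXiv:2611.40635.
5. P. Promyslov, *The critical case of the ruin problem with proportional investment: a logarithmic correction via integro-differential equations*, arXiv:2612.00559.
6. Yu. Kabanov, P. Promyslov, *Ruin probabilities for a Sparre Andersen model with investments: the case of annuity payments*, Finance Stoch. 27 (2023).
7. P. Promyslov, *Exact asymptotics of the ruin probability in the Sparre Andersen model*, arXiv:2605.30499.
8. P. Promyslov, *Smoothness of the survival probability in models with a random environment: the annuity and mixed cases*, arXiv:2608.06565.
9. C. M. Goldie, *Implicit renewal theory and tails of solutions of random equations*, Ann. Appl. Probab. 1 (1991).
10. D. Denisov, D. Korshunov, V. Wachtel, *Harmonic functions and stationary distributions for asymptotically homogeneous transition kernels on $Z^+$*, arXiv:1312.2201; and *At the edge of criticality: Markov chains with asymptotically zero drift*, arXiv:1612.01592.
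11. H. Leman, J. C. Pardo, *Extinction time of logistic branching processes in a Brownian environment*, arXiv:1906.01395.
12. C. Foucart, M. Vidmar, *Continuous-state branching processes with collisions: first passage times and duality*, arXiv:2207.04621.
13. M. Zerner, *Recurrence and transience of contractive autoregressive processes and related Markov chains*, arXiv:1608.01394.
14. G. Alsmeyer, D. Buraczewski, A. Iksanov, *Null-recurrence and transience of random difference equations in the contractive case*, arXiv:1612.02148.
15. G. Alsmeyer, A. Iksanov, *Recurrence and transience of random difference equations in the critical case*, arXiv:2105.04994.
16. W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
17. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
18. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
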